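\documentclass[12pt,draftcls,onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\tY}{\tilde{\mathbf{Y}}}
\newcommand{\RS}{R_\Sigma}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The Capacity of the Gaussian Diamond Network with Common Noise and Limited Total Link Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gaussian diamond network is studied in which $K$ relays observe the input through different gains, suffer from the same noise, and report to the receiver over rate-limited links. Its capacity at finite power has been open even for two relays. When the gains have the same sign and the links share a total rate $\RS$, the capacity is shown to be $\min\{\RS,((K-1)\RS+C_1)/K\}$, where $C_1$ is the capacity of the channel to the strongest relay. This holds at every power, for all distinct gains if $K=2$ and for almost all gains if $K\ge3$. The capacity is in general strictly below the cut-set bound. It is achieved by decode-and-forward together with one flash symbol, in which a single description of the noise serves all the relays. When each link has its own prescribed rate, the capacity is determined within $1/2$ bit for same-sign gains and within $0.8$ bit for arbitrary signs, for almost all gains and regardless of the number of relays, the power and the link rates. For two relays with gains $a$ and $-b$ and power $P\ge 1/(ab)$, the gap vanishes as the link rates grow, and the best previously known scheme is shown to be suboptimal. The exact capacity for every vector of individual link rates remains open.
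\end{abstract}

%=====================================================================
\section{Introduction}

The diamond network \cite{Schein-01} is one of the simplest models of distributed reception. A transmitter (Tx) is heard by several relays, and the receiver (Rx) learns about the message only through them. In its primitive version \cite{Sanderovich-08}, the relays are connected to the Rx by error-free links of limited rate, as in the uplink of a cloud radio access network. The links may have individual rates or may share a total rate \cite{Zhou-14}. For independent Gaussian noises, compress-and-forward schemes come within a gap of the cut-set bound that depends only on the number of relays \cite{Avestimehr-11}, \cite{Lim-11}. Upper bounds sharper than the cut-set bound were obtained in \cite{Wu-19} and recently improved in \cite{Gunduz-26}, but the capacity is not known in general.

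When the relays are disturbed mainly by one external interferer, their noises are strongly correlated. The idealized model is then
\begin{align}
\label{eq.intro.model}
Y_k=a_kX+Z,\quad k=1,\dots,K,
\end{align}
where the same Gaussian noise $Z$ affects every relay. Any two relays could cancel this noise if they shared their observations, so the difficulty lies in the rate limits. For a single relay that assists a receiver with its own observation, the capacity under such noise equals the cut-set bound \cite{Kim-08}. Related results for conferencing receivers appear in \cite{Farsani-24}.

Much less is known for the diamond network. Sanderovich, Peleg and Shamai \cite{Sanderovich-11} found the pre-log of the capacity for two relays with common interference, and showed that the cut-set bound can be loose in that sense. Decode-and-forward and compress-and-forward rates under correlated noises were evaluated in \cite{Katz-24}. The closest work is that of Guo, Draper and Yu \cite{Guo-26}, who studied \eqref{eq.intro.model} with $K=2$. They introduced modulo quantization, which delivers one message bit for one bit on each link at any positive power, and time-shared it with decode-and-forward. Their scheme meets the cut-set bound at high SNR and, for unequal links, at low SNR. They left the capacity at finite power as an open problem.

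Our starting point is flash signaling, in which a noise sequence is described at very high resolution during a vanishing fraction of the time. It was introduced for channels with a helper in \cite{Bross-20}, and a version based on a uniform scalar quantizer was given in \cite{Merhav-21}. Loyka and Merhav \cite{Loyka-22} used it for the wiretap channel. They observed that the flash phase needs no protection against the eavesdropper: its benefit per symbol grows without bound, while its side effect per symbol, the leakage, stays bounded and so disappears after time sharing. We apply this principle to a different side effect. Our flash phase uses a number-theoretic alignment of the relay signals, which wastes a bounded number of bits per symbol and needs extremely fine resolution. Neither requirement costs any rate in a flash.

In the present paper, we find the capacity of \eqref{eq.intro.model} under a total link rate $\RS$ when the gains have the same sign:
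\begin{align}
\label{eq.intro.C}
C_\Sigma=\min\Big\{\RS,\ \frac{(K-1)\RS+C_1}{K}\Big\},
\end{align}
where $C_1$ is the capacity of the channel to the strongest relay. For $K\ge3$, the gains must satisfy a condition that fails only on a set of measure zero. Thus, beyond $C_1$, each link bit is worth $(K-1)/K$ message bits, whereas modulo quantization applied to pairs of relays makes it worth $1/2$. The converse is new already for $K=2$.

We further consider individual link rates. Here we obtain the exact capacity only in special cases, but we determine it within $1/2$ bit for same-sign gains and within $\frac12\log3<0.8$ bit in general. These gaps do not grow with $K$, while the gap to the cut-set bound is unbounded even for $K=2$. For positive gains and equal links, our gap vanishes at high SNR. For two relays with opposite-sign gains and sufficient power, it vanishes as the link rates grow. In particular, for the anti-symmetric channel singled out in \cite{Guo-26}, with gains $\pm1$, link rates $R_0$ and power $P\ge1$,
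\begin{align}
\label{eq.intro.anti}
C=R_0+\tfrac14\log(4P)-o(1),\quad R_0\to\infty.
\end{align}
The scheme of \cite{Guo-26} achieves at most $R_0+\frac14\log(1+P)$ on this channel, and the cut-set bound is $R_0+\frac12\log(1+P)$.

Several ingredients are borrowed. The relays' operation in the flash symbol is the modulo quantization of \cite{Guo-26}. Carrying several data streams in one real dimension by means of rationally independent coefficients is the idea behind real interference alignment \cite{Etkin-09}, \cite{Motahari-14}. The converse uses conditionally independent copies, as in \cite{Zhang-98}, and such copies have been used in relay converses since \cite{Zhang-88}. Our step is to give each relay its own copy of the noise, chosen so that all the relay messages stay the same while the network becomes nearly physically degraded.

Section \ref{sec.total} introduces the model and proves \eqref{eq.intro.C} as Theorem \ref{thm.total}. Individual link rates are treated in Section \ref{sec.indiv} for same-sign gains (Theorem \ref{thm.half} and Propositions \ref{prop.equal}, \ref{prop.dom}) and in Section \ref{sec.mixed} for arbitrary signs (Theorem \ref{thm.mixed}). Section \ref{sec.opp} treats two relays with opposite-sign gains (Theorem \ref{thm.opp}).

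\textit{Notations}: boldface letters denote sequences of length $n$. Entropy, differential entropy, mutual information and relative entropy are written $H$, $h$, $I$ and $D$, and all logarithms are binary. We write $\psi(x)=\frac12\log(1+x)$ and $x^+=\max\{x,0\}$. The fractional part of $x$ is $\{x\}$, and $\|x\|_{\mathbb T}$ is its distance to the nearest integer. For a set $J$ of relays, $T_J=(T_k)_{k\in J}$ and $R_J=\sum_{k\in J}R_k$.

%=====================================================================
\section{The Same-Sign Network With a Total Link Rate}
\label{sec.total}

Consider $K\ge2$ relays that observe
\begin{align}
\bY_k=a_k\bX+\bZ,\quad k=1,\dots,K,
\end{align}
where $\bZ$ has i.i.d.\ standard Gaussian entries. The gains are real and distinct, and are ordered so that $|a_1|\ge\dots\ge|a_K|$. The message $M$ is uniform over $\lceil 2^{nR}\rceil$ values and independent of $\bZ$. The Tx sends $\bX=\bX(M)$, relay $k$ sends $T_k=f_k(\bY_k)$, and the Rx forms an estimate $\hat M$ from $T=(T_1,\dots,T_K)$. A rate $R$ is achievable if there is a sequence of codes that meets the following constraints.

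\textit{Reliability constraint}: $\Pr\{\hat M\ne M\}\to0$ as $n\to\infty$.

\textit{Link constraint}: $T_k$ takes at most $2^{nR_k}$ values.

\textit{Power constraint}: $\|\bX(m)\|^2\le nP$ for every message $m$, where $P>0$.

The capacity $C=C(R_1,\dots,R_K)$ is the supremum of achievable rates. We write $\RS=\sum_kR_k$, and let $C_\Sigma$ be the supremum of $C$ over all link rates with a given sum $\RS$. The channel from the Tx to relay $k$ has capacity $C_k=\psi(a_k^2P)$. Since two relays together determine $\bX$, the cut-set bound reduces to
\begin{align}
\label{eq.cut}
C\le \RS-\max_k\,(R_k-C_k)^+.
\end{align}

We call the gains \textit{same-sign} if $a_ja_k\ge0$ for all $j,k$. We call them \textit{generic} if the $K-1$ differences $a_k-a_1$, $k\ge2$, are linearly independent over the rationals. This property is unchanged if another gain replaces $a_1$ as the reference. Any two distinct gains are generic, and so is Lebesgue-almost every vector of $K$ gains. None of our converses requires generic gains.

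\begin{thm}
\label{thm.total}
For same-sign gains, the capacity under a total link rate $\RS$ satisfies
\begin{align}
C_\Sigma\le\min\Big\{\RS,\ \frac{(K-1)\RS+C_1}{K}\Big\}.
\end{align}
Equality holds if the gains are generic, and hence always if $K=2$.
\end{thm}

\begin{proof}
\textit{Converse}: fix the encoder and the relay mappings, so that $T=t(M,\bZ)$ for some function $t$. The following lemma replaces the noise by a partly correlated copy without changing $T$.

\begin{lemma}
\label{lem.copy}
Let $M$ and $T=t(M,\bZ)$ take finitely many values, where $\bZ$ is standard Gaussian and independent of $M$, and let $0\le\rho<1$. A random vector $\bZ'$ can be generated from $(M,\bZ)$ so that $(M,\bZ')$ has the same law as $(M,\bZ)$, $t(M,\bZ')=T$ almost surely, and
\begin{align}
\label{eq.copy}
I(M,\bZ;\,\bZ'-\rho\bZ)\le H(T|M).
\end{align}
For $\rho=0$, the vectors $\bZ$ and $\bZ'$ are conditionally i.i.d.\ given $(M,T)$.
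\end{lemma}

\begin{proof}
Let $\bG=\sqrt\rho\,\bZ+\sqrt{1-\rho}\,\bN$, where $\bN$ is standard Gaussian and independent of $(M,\bZ)$. Given $(M,T,\bG)$, draw $\bZ'$ independently of $\bZ$ from the conditional law of $\bZ$. Then $(M,T,\bG,\bZ')$ has the same law as $(M,T,\bG,\bZ)$, which gives the first two claims. If $\rho=0$, then $\bG$ is independent of $(M,\bZ)$, which gives the last one.

Let $\mathsf P$ be the law of $(M,\bG,\bZ,\bZ')$. Let $\mathsf Q$ be the law obtained when $(M,\bG,\bZ)$ is generated in the same way, but $\bZ'$ is drawn from the conditional law of $\bZ$ given $\bG$ alone. Under $\mathsf Q$, we have $\bZ'=\sqrt\rho\,\bG+\sqrt{1-\rho}\,\bN'$ with a fresh standard Gaussian $\bN'$. Hence $(\bZ,\bZ')$ is jointly Gaussian with correlation $\rho$ and independent of $M$, and so $\bW=\bZ'-\rho\bZ$ is independent of $(M,\bZ)$ under $\mathsf Q$. Passing from $\mathsf Q$ to $\mathsf P$ amounts to conditioning $\bZ'$ on the event $t(M,\bZ')=T$, so that
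\begin{align}
\label{eq.dens}
\frac{d\mathsf P}{d\mathsf Q}=\frac{1\{t(M,\bZ')=T\}}{p(T|M,\bG)},
\end{align}
where $p(\cdot|M,\bG)$ is the conditional distribution of $T$. Therefore
\begin{align}
\label{eq.c1}
I(M,\bZ;\bW)&\le D(\mathsf P_{M\bZ\bW}\,\|\,\mathsf P_{M\bZ}\times\mathsf Q_{\bW})\\
\label{eq.c2}
&\le D(\mathsf P\|\mathsf Q)\\
\label{eq.c3}
&=H(T|M,\bG)\le H(T|M),
\end{align}
where \eqref{eq.c1} holds for any law in place of $\mathsf Q_{\bW}$; \eqref{eq.c2} is data processing, since $\mathsf P_{M\bZ}\times\mathsf Q_{\bW}=\mathsf Q_{M\bZ\bW}$; and \eqref{eq.c3} follows from \eqref{eq.dens}.
\end{proof}

The gains are distinct and same-sign, so $\rho_k=a_{k+1}/a_k$ lies in $[0,1)$ for $k<K$. Put $\bZ_1=\bZ$. For $k=1,\dots,K-1$, generate $\bZ_{k+1}$ from $(M,\bZ_k)$ by Lemma \ref{lem.copy} with $\rho=\rho_k$, using fresh randomness at each step. By induction, $(M,\bZ_k)$ has the law of $(M,\bZ)$ and $t(M,\bZ_k)=T$ for every $k$. Define
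\begin{align}
\tY_k=a_k\bX+\bZ_k,\qquad \bW_k=\bZ_{k+1}-\rho_k\bZ_k=\tY_{k+1}-\rho_k\tY_k .
\end{align}
The $k$th component of the identity $t(M,\bZ_k)=T$ says that $f_k(\tY_k)=T_k$. Thus the relays produce the original messages from the new observations, and
\begin{align}
\label{eq.p1}
I(M;T)&\le I(M;\tY_1,\dots,\tY_K)\\
\label{eq.p2}
&=I(M;\tY_1)+\sum_{k=1}^{K-1}I(M;\bW_k|\tY_1,\dots,\tY_k)\\
\label{eq.p3}
&\le nC_1+\sum_{k=1}^{K-1}I(M,\bZ_1,\dots,\bZ_k;\bW_k)\\
\label{eq.p4}
&=nC_1+\sum_{k=1}^{K-1}I(M,\bZ_k;\bW_k)\\
\label{eq.key}
&\le nC_1+(K-1)H(T|M),
\end{align}
where \eqref{eq.p2} is the chain rule, since $\bW_k$ and $\tY_{k+1}$ determine each other given $\tY_k$; \eqref{eq.p3} holds because $\tY_1=\bY_1$ and because $\tY_1,\dots,\tY_k$ are functions of $(M,\bZ_1,\dots,\bZ_k)$; \eqref{eq.p4} holds because $\bZ_{k+1}$ is generated from $(M,\bZ_k)$ alone; and \eqref{eq.key} follows from \eqref{eq.copy}. Since $H(T|M)=H(T)-I(M;T)\le n\RS-I(M;T)$, we obtain
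\begin{align}
\label{eq.sum}
I(M;T)\le n\,\frac{(K-1)\RS+C_1}{K}.
\end{align}
Also, $I(M;T)\le H(T)\le n\RS$. Fano's inequality gives $nR\le I(M;T)+o(n)$, which completes the converse.

\textit{Achievability}: we describe a two-phase scheme for arbitrary link rates and generic gains of any signs, since it will be used again later.

Phase 1 occupies $n-1$ channel uses and employs decode-and-forward. The Tx uses a superposition code for the Gaussian broadcast channel \cite[Ch.~5]{ElGamal-11}. Relay $k$ decodes its own sub-message, of rate $r_k$, and forwards it. With layer powers $p_k$, this code approaches the rates $r_k=\psi\big(p_k/(a_k^{-2}+\sum_{j<k}p_j)\big)$, whatever the correlation between the noises. Solving for the total power shows that $(r_1,\dots,r_K)$ can be approached whenever
\begin{align}
\label{eq.BC}
\Pi(r_1,\dots,r_K):=\sum_{k:\,r_k>0}a_k^{-2}\,(2^{2r_k}-1)\,2^{2\sum_{j>k}r_j}\le P,
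\end{align}
where $r_k=0$ is required if $a_k=0$.

Phase 2 is the flash. It consists of a single channel use.

\begin{lemma}
\label{lem.flash}
Let the gains be generic, and let $\ell_1,\dots,\ell_K$ be nonnegative integers, of which $\ell_s$ is the largest. In one channel use with $|X|\le\sqrt P$, in which relay $k$ sends $\ell_k$ bits, the Tx can deliver $\sum_{k\ne s}(\ell_k-2)^+$ bits without error, for every value of the noise.
\end{lemma}

\begin{proof}
Let $L_k=2^{\ell_k}$ and $S=\{k\ne s:\ell_k>2\}$, and assume that $S$ is nonempty. A message is a tuple $m=(m_k)_{k\in S}$ with $m_k\in\{0,\dots,L_k/4-1\}$. We use Kronecker's theorem \cite[Thm.~444]{Hardy-08}: if real numbers $d_k$ are linearly independent over the rationals, then for any targets $\theta_k$ and any $\eta>0$ there is a real $x$ with $\|d_kx-\theta_k\|_{\mathbb T}<\eta$ for all $k$. It provides, for each $m$, a real number $x(m)$ such that
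\begin{align}
\label{eq.kron}
\Big\|(a_k-a_s)x(m)-\frac{4m_k}{L_k}\Big\|_{\mathbb T}<\frac1{L_k},\quad k\in S.
\end{align}
There are finitely many messages, so we can choose $\delta>0$ with $\delta|x(m)|\le\sqrt P$ for all $m$.

The Tx sends $X=\delta x(m)$. Relay $k$ sends the first $\ell_k$ binary digits of $\{Y_k/\delta\}$, that is, the number $\tau_k=\{Y_k/\delta\}-e_k$ with $0\le e_k<1/L_k$. The noise cancels in $Y_k-Y_s$, so
\begin{align}
\tau_k-\tau_s\equiv(a_k-a_s)x(m)+e_s-e_k\pmod 1.
\end{align}
Since $L_s\ge L_k$, we have $|e_s-e_k|<1/L_k$. With \eqref{eq.kron}, this gives $\|\tau_k-\tau_s-4m_k/L_k\|_{\mathbb T}<2/L_k$. The points $4m_k/L_k$ are spaced $4/L_k$ apart on the circle, so the Rx recovers each $m_k$ by rounding.
\end{proof}

Now fix $\varepsilon\ge0$, and split each link rate as $R_k=r_k+\varepsilon_k$, where $r_k=(R_k-\varepsilon)^+$ and $\varepsilon_k=\min\{R_k,\varepsilon\}$. Use Phase 1 with rates approaching $r_k$ and Phase 2 with $\ell_k=\lfloor n\varepsilon_k\rfloor$. The power and link constraints are met. Phase 2 delivers at least $n(\sum_k\varepsilon_k-\varepsilon)-3K$ bits. The overhead of $3K$ bits and the lost channel use do not affect the rate as $n\to\infty$, and hence
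\begin{align}
\label{eq.LB}
C\ge\RS-\varepsilon\quad\text{whenever}\quad \Pi\big((R_1-\varepsilon)^+,\dots,(R_K-\varepsilon)^+\big)\le P.
\end{align}

For a given total rate, take $\varepsilon=(\RS-C_1)^+/K$. Assign $R_k=\varepsilon$ for $k\ge2$ and $R_1=\RS-(K-1)\varepsilon$. Then $r_1=\min\{\RS,C_1\}$ and $r_k=0$ for $k\ge2$, so the condition in \eqref{eq.LB} holds. The resulting rate $\RS-\varepsilon$ equals the upper bound.
\end{proof}

Maximizing the cut-set bound \eqref{eq.cut} over the link rates gives $\RS-(\RS-\sum_kC_k)^+/K$. The capacity is strictly smaller whenever $\RS>C_1$ and $a_2\ne0$, and the difference reaches $(C_2+\dots+C_K)/K$ for large $\RS$. The weaker relays are useful, but their own channel capacities do not enter the result at all.

The flash is what makes the result exact at finite power. Kronecker's theorem gives no control over the size of $x(m)$, but none is needed, because $\delta$ can be made as small as we please. The two guard bits per relay are paid only once. The price is that the scheme needs exact knowledge of the gains and exactly common noise.

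%=====================================================================
\section{The Same-Sign Network With Individual Link Rates}
\label{sec.indiv}

Suppose now that $R_1,\dots,R_K$ are prescribed. For a nonempty set $J$ of relays with same-sign gains, let $\Gamma_J=\max_{k\in J}C_k$. Define
\begin{align}
\label{eq.Cbar}
\bar C=\RS-\varepsilon^*,\qquad \varepsilon^*=\max_{J\ne\emptyset}\frac{(R_J-\Gamma_J)^+}{|J|}.
\end{align}
The sets with one element give the cut-set bound \eqref{eq.cut}. The larger sets give additional constraints.

\begin{thm}
\label{thm.half}
For same-sign gains, $C\le\bar C$. If the gains are also generic, then $C\ge\bar C-\frac12$.
\end{thm}

\begin{proof}
\textit{Converse}: the derivation of \eqref{eq.sum} did not use the decoder, so it applies to the relays in any nonempty set $J$. Therefore
\begin{align}
\label{eq.q1}
nR&\le I(M;T_J)+n(\RS-R_J)+o(n)\\
\label{eq.q2}
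&\le n\,\frac{(|J|-1)R_J+\Gamma_J}{|J|}+n(\RS-R_J)+o(n)\\
\label{eq.q3}
&=n\Big(\RS-\frac{R_J-\Gamma_J}{|J|}\Big)+o(n),
\end{align}
where \eqref{eq.q1} follows from Fano's inequality and the link constraints outside $J$, and \eqref{eq.q2} is \eqref{eq.sum} for the set $J$. Together with $R\le\RS$, this gives $C\le\bar C$.

\textit{Achievability}: we apply \eqref{eq.LB} with $\varepsilon=\varepsilon^*+g$, where $g>0$. Let $r_k=(R_k-\varepsilon)^+$ and $A=\{k:r_k>0\}$. For $k\in A$, let $J_k=\{j\in A:j\ge k\}$ and $m_k=|J_k|$. The numbers $m_k$ are $1,\dots,|A|$ in some order, and $k$ is a strongest relay in $J_k$. By the definition of $\varepsilon^*$,
\begin{align}
\label{eq.q4}
0<\sum_{j\ge k}r_j=R_{J_k}-m_k\varepsilon\le\Gamma_{J_k}-m_kg .
\end{align}
In particular, $a_k\ne0$ for $k\in A$. Hence
\begin{align}
\label{eq.q5}
\Pi(r_1,\dots,r_K)&\le\sum_{k\in A}a_k^{-2}\big(2^{2\sum_{j\ge k}r_j}-1\big)\\
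\label{eq.q6}
&\le\sum_{k\in A}2^{-2m_kg}\,a_k^{-2}\big(2^{2\Gamma_{J_k}}-1\big)\\
\label{eq.q7}
&\le P\sum_{m\ge1}2^{-2mg},
\end{align}
where \eqref{eq.q5} holds because $2^{2\sum_{j>k}r_j}\ge1$; \eqref{eq.q6} follows from \eqref{eq.q4} and $xy-1\le x(y-1)$ for $x\le1$; and \eqref{eq.q7} holds because $\Gamma_{J_k}=C_k$. For $g=\frac12$, the last sum equals $1$. Thus $\RS-\varepsilon^*-\frac12$ is achievable.
\end{proof}

When the links are equal, the gap vanishes at high SNR, uniformly in the link rate.

\begin{prop}
\label{prop.equal}
Let the gains be positive and generic, and let $R_k=R_0$ for all $k$. Put $\eta=(a_1^2/a_K^2-1)(1+a_1^2P)^{-1/K}$. If $\eta<1$, then
\begin{align}
0\le\min\Big\{KR_0,\ (K-1)R_0+\frac{C_1}{K}\Big\}-C\le\frac1{2K}\log\frac1{1-\eta}.
\end{align}
\end{prop}

\begin{proof}
The left inequality follows from Theorem \ref{thm.total}. For the right one, define $r$ and $x=2^{2r}$ by $x^K=(1-\eta)(1+a_1^2P)$. It suffices to achieve $\min\{KR_0,(K-1)R_0+r\}$. If $r\le0$, this follows from \eqref{eq.LB} with $\varepsilon=R_0$. If $r>0$, then
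\begin{align}
\Pi(r,\dots,r)&=\sum_ka_k^{-2}(x-1)x^{K-k}\\
&\le a_1^{-2}(x^K-1)+(a_K^{-2}-a_1^{-2})\,x^{K-1}\le P.
\end{align}
The last step holds because the first term equals $P-\eta(a_1^{-2}+P)$, while $x^K\le1+a_1^2P$ bounds the second by $\eta(a_1^{-2}+P)$. Since $\Pi$ is nondecreasing in each rate, \eqref{eq.LB} applies with $\varepsilon=(R_0-r)^+$.
\end{proof}

For large $R_0$, the cut-set bound with equal links is $(K-1)R_0+C_K$. It exceeds the capacity by at least $C_K-C_1/K$, which is unbounded as $P\to\infty$.

When one link is much faster than the others, there is no gap at all. The next result holds for gains of any signs. For $K=2$, such a low-SNR regime was found in \cite{Guo-26}.

\begin{prop}
\label{prop.dom}
Let the gains be generic. If $R_s\ge R_k+C_s$ for some $s$ and all $k\ne s$, then $C=C_s+\sum_{k\ne s}R_k$. For arbitrary link rates, $C\to\RS-\max_kR_k$ as $P\to0$.
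\end{prop}

\begin{proof}
Both upper bounds follow from \eqref{eq.cut}. The lower bounds follow from \eqref{eq.LB}, with $\varepsilon=R_s-C_s$ for the first claim and $\varepsilon=\max_kR_k$ for the second.
\end{proof}

%=====================================================================
\section{The Mixed-Sign Network}
\label{sec.mixed}

If two gains have opposite signs, their ratio is negative and Lemma \ref{lem.copy} does not apply with that ratio. The relays then form two chains, one for each sign. For a set $J$ that contains gains of both signs, let $a>0$ be its largest gain and $-b<0$ its smallest, and put
\begin{align}
\label{eq.Gamma}
\Gamma_J=\begin{cases}
\frac12\log\big((a+b)^2P\big), & abP\ge1,\\
\psi(a^2P)+\psi(b^2P), & abP<1.
\end{cases}
\end{align}
With this extension, $\bar C$ in \eqref{eq.Cbar} is defined for all gains.

\begin{thm}
\label{thm.mixed}
For gains of arbitrary signs, $C\le\bar C$. If the gains are generic, then $C\ge\bar C-\frac12\log3$.
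\end{thm}

\begin{proof}
\textit{Converse}: it suffices to show, for every set $J$ with gains of both signs, that
\begin{align}
\label{eq.keyJ}
I(M;T_J)\le n\Gamma_J+(|J|-1)H(T_J|M).
\end{align}
The rest then follows as in \eqref{eq.sum} and \eqref{eq.q1}--\eqref{eq.q3}.

We apply Lemma \ref{lem.copy} throughout with $T_J$ in place of $T$. Give the relay with gain $a$ the noise $\bZ_+=\bZ$. Give the relay with gain $-b$ a noise $\bZ_-$ generated from $(M,\bZ_+)$ with $\rho=0$. Starting from these two, generate the noises of the remaining relays along two chains of decreasing absolute gain, as in Theorem \ref{thm.total}. One chain contains the nonnegative gains and the other the negative gains. All the relay messages are again unchanged. Each of these $|J|-2$ steps contributes at most $H(T_J|M)$, by the argument in \eqref{eq.p1}--\eqref{eq.key}. With $\tY_+=a\bX+\bZ_+$ and $\tY_-=-b\bX+\bZ_-$, we obtain
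\begin{align}
\label{eq.m1}
I(M;T_J)&\le I(M;\tY_+,\tY_-)+(|J|-2)H(T_J|M)\\
\label{eq.m2}
&=h(\tY_+,\tY_-)-n\log(2\pi e)+I(\bZ_+;\bZ_-|M)+(|J|-2)H(T_J|M)\\
\label{eq.m3}
&\le h(\tY_+,\tY_-)-n\log(2\pi e)+(|J|-1)H(T_J|M),
\end{align}
where \eqref{eq.m2} holds because each of $\bZ_+$ and $\bZ_-$ is standard Gaussian given $M$, and \eqref{eq.m3} follows from \eqref{eq.copy} with $\rho=0$.

Let $p=n^{-1}\E\|\bX\|^2\le P$. Since $\bZ_+$ and $\bZ_-$ are conditionally i.i.d.\ given $(M,T_J)$,
\begin{align}
\theta:=n^{-1}\E\langle\bZ_+,\bZ_-\rangle=n^{-1}\E\big\|\E[\bZ|M,T_J]\big\|^2\in[0,1].
\end{align}
Each of the two noises is independent of $\bX$. Hence the second-moment matrix of the entries of $(\tY_+,\tY_-)$, averaged over time, has diagonal entries $1+a^2p$ and $1+b^2p$ and off-diagonal entry $\theta-abp$. The Gaussian maximum-entropy bound and the concavity of $\log\det$ give
\begin{align}
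\label{eq.m4}
h(\tY_+,\tY_-)-n\log(2\pi e)\le\frac n2\log\big(1+(a^2+b^2)p+2ab\,p\,\theta-\theta^2\big).
\end{align}
The right side is largest at $p=P$ and $\theta=\min\{1,abP\}$, where it equals $n\Gamma_J$. This proves \eqref{eq.keyJ}.

\textit{Achievability}: the steps \eqref{eq.q4}--\eqref{eq.q6} did not depend on the signs. If $J_k$ has gains of both signs, then $m_k\ge2$ and, by \eqref{eq.Gamma},
\begin{align}
2^{2\Gamma_{J_k}}-1\le(a+b)^2P\le4a_k^2P.
\end{align}
Otherwise, $2^{2\Gamma_{J_k}}-1=a_k^2P$. With $x=2^{-2g}$, the bound \eqref{eq.q6} therefore gives
\begin{align}
\Pi(r_1,\dots,r_K)\le P\Big(x+\frac{4x^2}{1-x}\Big).
\end{align}
The right side equals $P$ for $x=1/3$, that is, for $g=\frac12\log3$.
\end{proof}

For $J$ with gains of both signs, $\Gamma_J$ exceeds the capacity of the strongest channel in $J$. The next section shows that this excess is real and is not an artifact of the proof.

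%=====================================================================
\section{Two Relays With Opposite-Sign Gains}
\label{sec.opp}

Finally, let $K=2$, with gains $a_1=a>0$ and $a_2=-b<0$. Put $\Lambda=\frac12\log((a+b)^2P)$ and
\begin{align}
F(R_1,R_2)=\min\Big\{R_1+C_2,\ R_2+C_1,\ \frac{R_1+R_2+\Lambda}{2}\Big\}.
\end{align}

\begin{thm}
\label{thm.opp}
Let $abP\ge1$. Then $C\le F(R_1,R_2)$ for all link rates, and
\begin{align}
F(R_1,R_2)-C\to0\quad\text{as}\quad\min\{R_1,R_2\}\to\infty.
\end{align}
\end{thm}

\begin{proof}
\textit{Converse}: apply Theorem \ref{thm.mixed} with the sets $\{1\}$, $\{2\}$ and $\{1,2\}$.

\textit{Achievability}: we keep the flash and change Phase 1. The relays now quantize instead of decoding. The input is placed on the grid of their quantizers, as in \cite{Guo-26}, but with Gaussian shaping, and the quantization indices are randomly binned.

Fix $P'<P$ and $\delta>0$. Let $X_G$ be Gaussian with mean zero and variance $P'$, let $V$ be the integer nearest to $(a+b)X_G/\delta$, and put
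\begin{align}
X=\frac{\delta V}{a+b},\qquad U_k=\lfloor Y_k/\delta\rfloor,\quad k=1,2.
\end{align}
Since $Y_1-Y_2=\delta V$, we have $U_1-U_2=V$. Thus any two of $X$, $U_1$, $U_2$ determine the third. All their entropies are finite, because they lie on grids and have finite variances.

We claim that if $\E X^2<P$, then links of rates $R_1'$ and $R_2'$ support every rate below
\begin{align}
\label{eq.RL}
R_Q=\min\big\{H(V),\ R_1'+I(X;U_2),\ R_2'+I(X;U_1),\ R_1'+R_2'-H(U_1|X)\big\}.
\end{align}
This is compress-and-forward with joint decoding, as in \cite{Sanderovich-08}, \cite{Lim-11}; we give the short argument because the alphabets are infinite. Draw the codewords i.i.d.\ from the law of $X$. A codeword that violates the power constraint is replaced by zero and counted as an error, which has vanishing probability. Relay $k$ sends the index of $\bU_k$ under an independent uniform random binning of rate $R_k'$. The Rx looks for a unique message $m'$ for which there are sequences $\mathbf u_1,\mathbf u_2$ in the received bins that satisfy the difference relation with $\bX(m')$ and are jointly weakly typical with it \cite[Sec.~15.2.1]{Cover-06}. The true message passes this test with probability tending to one. For a fixed wrong message there are four cases. In each, the exponent is accurate up to a term that vanishes with the typicality parameter.
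\begin{itemize}
\item If $\mathbf u_1=\bU_1$ and $\mathbf u_2=\bU_2$, the wrong codeword equals the true one. This has probability at most $2^{-nH(V)}$.
\item If $\mathbf u_2=\bU_2$ and $\mathbf u_1\ne\bU_1$, the wrong codeword is typical with $\bU_2$, and the sequence $\mathbf u_1$ that they determine falls in the received bin. This has probability at most $2^{-n(I(X;U_2)+R_1')}$.
\item If $\mathbf u_1=\bU_1$ and $\mathbf u_2\ne\bU_2$, the probability is likewise at most $2^{-n(I(X;U_1)+R_2')}$.
\item If both sequences differ from the true ones, there are at most $2^{nH(U_1|X)}$ candidate pairs, each of which falls in the received bins with probability $2^{-n(R_1'+R_2')}$.
\end{itemize}
The union bound over the wrong messages proves the claim.

We now let $\delta\to0$. First, $\E X^2\to P'<P$. Second, $(X,\delta U_k)$ converges almost surely to $(X_G,a_kX_G+Z)$, so the lower semicontinuity of mutual information \cite{Posner-75} gives $\liminf I(X;U_k)\ge\psi(a_k^2P')$. Third,
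\begin{align}
\label{eq.e1}
H(V)&\ge\tfrac12\log\big(2\pi e(a+b)^2P'\big)-\log\delta,\\
\label{eq.e2}
H(U_1|X)&\le\tfrac12\log\Big(2\pi e\big((\delta^{-1}+\tfrac12)^2+\tfrac1{12}\big)\Big),
\end{align}
where \eqref{eq.e1} holds because $V$ confines $(a+b)X_G$ to an interval of length $\delta$. For \eqref{eq.e2}, the conditional variance of $U_1$ given $X$ is at most $(\delta^{-1}+\frac12)^2$, and an integer variable of variance $\sigma^2$ has entropy at most $\frac12\log(2\pi e(\sigma^2+\frac1{12}))$ \cite[Ch.~8]{Cover-06}. Hence, for any $\gamma>0$, we can fix $P'$ and $\delta$ so that $\E X^2<P$ and
\begin{align}
\label{eq.choice}
I(X;U_k)\ge C_k-\gamma,\quad H(V)-H(U_1|X)\ge\Lambda-\gamma,\quad H(V)\ge\max\{C_1,C_2\}.
\end{align}

Let $\min\{R_1,R_2\}\ge H(V)$. Since $\Lambda>0$, we have $F\ge\min\{R_1,R_2\}$, so that $\varepsilon:=F-H(V)\ge0$. Put $R_k'=R_k-\varepsilon$. The three terms in the definition of $F$ give
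\begin{align}
\label{eq.Rp}
R_1'\ge H(V)-C_2\ge0,\quad R_2'\ge H(V)-C_1\ge0,\quad R_1'+R_2'\ge2H(V)-\Lambda.
\end{align}
Substituting \eqref{eq.choice} and \eqref{eq.Rp} into \eqref{eq.RL} shows that $R_Q\ge H(V)-\gamma$. The remaining rate $\varepsilon$ on each link is spent on the flash. By Lemma \ref{lem.flash} with $\ell_1=\ell_2=\lfloor n\varepsilon\rfloor$, it adds $\varepsilon$ to the message rate. Therefore $C\ge F-\gamma$ whenever $\min\{R_1,R_2\}\ge H(V)$, and $\gamma>0$ was arbitrary.
\end{proof}

For $a=b=1$ and $R_1=R_2=R_0$, Theorem \ref{thm.opp} gives \eqref{eq.intro.anti}. To compare, consider any time sharing of decode-and-forward, contributing a rate $r\le\psi(P)$, with modulo quantization, contributing a rate $q$. It needs $r+2q\le2R_0$, so its rate $r+q$ is at most $R_0+\frac12\psi(P)$. For every $P\ge1$, this falls short of the capacity at large link rates by at least $\frac14\log\frac{4P}{1+P}-o(1)$.

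The sign of the gains thus changes the nature of the optimal scheme. With same-sign gains and a total link rate, the flash is best combined with decoding at the strongest relay. With opposite signs and large links, it is best combined with quantization at both relays, and neither relay needs to decode.

%=====================================================================
\section{Conclusion}

The Gaussian diamond network with a common noise was studied for any number of relays. For same-sign generic gains, which include all distinct same-sign gains when there are two relays, its capacity under a total link rate was found exactly. One flash symbol turns $K$ link bits into $K-1$ message bits at any positive power, and a coupling of the noises shows that nothing better is possible once the capacity of the strongest channel has been used. For individual link rates and generic gains, the capacity was determined within $1/2$ bit for same-sign gains and within $\frac12\log3$ bits in general. The gap vanishes at high SNR for positive gains and equal links, and at large link rates for two relays with gains $a$ and $-b$ and $abP\ge1$.

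Three questions remain open. The first is the exact capacity for all individual link rates, even for $K=2$. The second is the large-link limit for opposite signs when $abP<1$. The third is whether, for $K\ge3$, rational relations among the gain differences reduce the capacity, as they reduce the degrees of freedom of the interference channel \cite{Etkin-09}.

\end{document}
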